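\documentclass[aps,prl,reprint,amsmath,amsfonts]{revtex4-2}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{bm}

\begin{document}
\title{Exotic Hidden-heavy Hadrons from Weakly Coupled QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exotic hidden-heavy hadrons have been identified with bound states in adjoint-hadron potentials that cross below a heavy-hadron-pair threshold. The crossing has so far been an input, with its depth tuned to data. We derive it in weakly coupled QCD, where all the quarks are nonrelativistic. The lowest adjoint meson is a helium-like ion that lies below the meson-pair threshold. Beyond a critical radius, the lowest tetraquark potential is a discrete level below that threshold, and at order $1/N^2$ in the number of colors it continues to the repulsive adjoint-meson potential. For three colors and lighter quarks with masses $m_1\gg m_2$, we obtain the attractive part of the potential explicitly. It supports $S$-wave tetraquarks if the heavy-quark mass exceeds about $8\,m_1(m_1/m_2)^{3/2}$. They are near the threshold without any fine tuning, and the ratio of width to binding energy generically vanishes as $(m_2/m_1)^{1/4}$.
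\end{abstract}

\maketitle

\textbf{Introduction.}
Many of the exotic hadrons that contain a $c\bar c$ or $b\bar b$ pair have masses close to the threshold for two heavy hadrons. Braaten and Bruschini proposed an explanation based on the Born-Oppenheimer (B-O) approximation for quantum chromodynamics (QCD) \cite{BB}. The relevant B-O potentials begin as repulsive color-Coulomb potentials offset by the energy of an adjoint hadron, and they end at a heavy-hadron-pair threshold \cite{BB,Ber24}. The exotic hadrons are states in those potentials that dip below the threshold in between.

This proposal has two premises that have not been derived from QCD. One is that the potentials do dip below the threshold. The other is that states in them survive the decay into quarkonium and a lighter hadron, which requires only a rearrangement of the constituents.

In this paper, we derive both in a limit of QCD where they can be calculated. We first show that the lowest adjoint hadrons and the lowest tetraquark potential lie below their thresholds. We then find a hierarchy of quark masses for which the attractive part of the potential is given explicitly by Eq.~\eqref{main}. It yields narrow $S$-wave tetraquarks whose energies are determined by $\alpha_\text{s}$ and the quark masses. The price is that the lighter quarks must also be heavy compared to $\Lambda_\text{QCD}$.

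\textbf{Static Color Sources.}
We consider $\mathrm{SU}(N)$ gauge theory with a quark $Q$ and an antiquark $\bar Q$ of mass $M$. They are accompanied by a lighter quark $q_1$ and antiquark $\bar q_2$ of different flavors, with masses $m_1\ge m_2$. We take $\alpha_\text{s}\to0$ at fixed mass ratios. Gluon radiation, spin forces, the running of $\alpha_\text{s}$, and nonperturbative effects then drop out. The leading Hamiltonian consists of the kinetic energies and the potentials $\alpha_\text{s}\,T_i\cdot T_j/r_{ij}$ \cite{Assi,All24}. We define
\begin{equation}
\gamma=\frac{N^2-1}{2N}\alpha_\text{s},\qquad g^2=\frac{1}{N^2-1},\qquad a_i=\frac{1}{\gamma m_i}.
\end{equation}

We fix $Q$ at the origin and $\bar Q$ at $\bm r$. The positions of $\bar q_2$ and $q_1$ are $\bm x$ and $\bm r+\bm y$. The six Coulomb potentials appear in three pairs:
\begin{subequations}
\begin{align}
v_A&=1/|\bm x|+1/|\bm y|,\\
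v_B&=1/r+1/|\bm r+\bm y-\bm x|,\\
v_C&=1/|\bm r+\bm y|+1/|\bm r-\bm x|.
\end{align}
\end{subequations}
There are two color-singlet states. We label them $\bm 1$ and $\bm 8$ according to the color of the pairs $Q\bar q_2$ and $\bar Qq_1$.

For a quark and an antiquark, $\alpha_\text{s}T_i\cdot T_j=g^2\gamma(1-N^2P_{ij})$, where $P_{ij}$ projects the pair onto a singlet. The state in which $Q\bar Q$ is a singlet has overlap $1/N$ with the state $\bm 1$. Color neutrality requires the matrices multiplying $v_A$, $v_B$, and $v_C$ to add up to $-\gamma$. These facts determine the static Hamiltonian:
\begin{equation}
H=T+\gamma
\begin{pmatrix}
-v_A & gU\\
gU & g^2\bigl[v_A-(N^2-2)v_B-2v_C\bigr]
\end{pmatrix},
\label{H}
\end{equation}
where $T=p_y^2/2m_1+p_x^2/2m_2$ and $U=v_C-v_B$.

The upper-left block describes two free mesons. Its ground state is the product $\psi_0=\psi_1(\bm y)\psi_2(\bm x)$ of $1S$ wavefunctions with Bohr radii $a_1$ and $a_2$. Its energy is the threshold $E_\text{th}=-\gamma^2(m_1+m_2)/2$, from which we measure the B-O potentials.

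\textbf{History of Hidden-heavy Potentials.}
In Ref.~\cite{BB}, the potentials were modeled using results from pure gauge theory, and the adjoint-meson energies were adjusted to reproduce $\chi_{c1}(3872)$ and the $Z_b$ mesons. Later calculations have included the mixing with quarkonium \cite{Bra24,Bra26} and treated spin splittings nonperturbatively \cite{Ala26}. They still tune an adjoint-meson energy to data. The B-O framework has also been combined with chiral effective field theory \cite{Zha26}. Lattice calculations of adjoint mesons \cite{Fos99,Sha26} are not yet precise enough to replace the tuning.

The color factors in Eq.~\eqref{H} have been used in B-O models with approximate light-quark orbitals \cite{Mai19,Ger25}. The closest systematic study is by Allaman \textit{et al.}, who combined weak coupling with large $N$ and exploited hierarchies among the lighter masses \cite{All24}. They found self-consistent bound states for $QQ\bar q\bar q$ but not for $Q\bar Qq\bar q$, and they did not study metastable states systematically. Narrow hidden-heavy tetraquarks have been shown to exist in the heavy-quark limit with light pions \cite{narrow}. That argument uses a centrifugal barrier to keep $Q$ and $\bar Q$ apart, so it does not apply to $S$-wave states.

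\textbf{Adjoint Hadrons.}
As $r\to0$, $v_C$ approaches $v_A$ and Eq.~\eqref{H} becomes diagonal in the color of $Q\bar Q$. In the adjoint channel, it reduces to $e^2/r+H_\text{adj}$, where $e^2=g^2\gamma=\alpha_\text{s}/2N$ and
\begin{equation}
H_\text{adj}=T-\frac{N^2e^2}{|\bm x|}-\frac{N^2e^2}{|\bm y|}+\frac{e^2}{|\bm x-\bm y|}.
\label{Hadj}
\end{equation}
An adjoint meson is therefore a helium-like ion with nuclear charge $N^2$.

Its ground-state energy $E_\text{adj}$ is below the threshold for all $N$, $m_1$, and $m_2$. Using $\psi_0$ as a trial state gives
\begin{equation}
E_\text{adj}-E_\text{th}\le -e^2\Bigl\langle \frac1{|\bm x|}+\frac1{|\bm y|}-\frac1{|\bm x-\bm y|}\Bigr\rangle\le-\frac{e^2}{a_1}.
\label{adjbound}
\end{equation}
The last step holds because the potential of a spherical cloud never exceeds that of a point charge at its center.

For $N=3$ and $m_1=m_2=m$, exactly one orbital level is below the threshold. In units of $me^4$, the threshold is at $-64$. Dropping the repulsion in Eq.~\eqref{Hadj} shows that the second level is above $-\frac58\,9^2=-50.6$. A product of exponentials gives $E_\text{adj}<-(9-\frac5{16})^2<-75.4$. This level is a nodeless $S$ wave, so its quantum numbers are $J^{PC}=0^{-+}$ and $1^{--}$. These are the adjoint mesons used in Ref.~\cite{BB}.

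The lowest adjoint baryon is also below its threshold. We set $N=3$ and use units with $\alpha_\text{s}=m=1$. We put three quarks in the orbital $e^{-\zeta r}$, with mixed symmetry in color and in spin and flavor. The color factors add up to $-3$ for the source and $-\frac12$ for the quark pairs. The energy is $\frac32\zeta^2-3\zeta-\frac5{16}\zeta$, whose minimum is below $-1.828$.

The threshold is the sum of the meson energy $-\frac89$ and the energy of the baryon $Qqq$. To bound the latter, we follow Ref.~\cite{BMRW} and write
\begin{multline}
\tfrac12(p_1^2+p_2^2)=\tfrac{18}{49}\bigl[(\bm p_1+\tfrac16\bm p_2)^2+(\bm p_2+\tfrac16\bm p_1)^2\bigr]\\
+\tfrac{24}{49}\bigl[\tfrac12(\bm p_1-\bm p_2)\bigr]^2.
\end{multline}
Each of these three momenta is conjugate to one of the three separations. Since $cp^2-2/(3r)\ge-1/(9c)$, the baryon energy is at least $-539/648$. The threshold is thus above $-1.721$, which exceeds the adjoint-baryon energy by more than $0.10\,\alpha_\text{s}^2m$.

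\textbf{Crossing the Threshold.}
The bound in Eq.~\eqref{adjbound} does not by itself imply a crossing, because of the repulsion $e^2/r$. The spectrum of $H$ also includes a continuum consisting of a color-singlet $Q\bar Q$ pair and a $q_1\bar q_2$ meson. It begins at $E_\text{s}=-\gamma/r-\gamma^2m_{12}/2$, where $m_{12}=m_1m_2/(m_1+m_2)$. This energy is below the threshold if $r$ is less than
\begin{equation}
r_c=\frac{2}{\gamma\,(m_1+m_2-m_{12})}.
\end{equation}

\emph{For every $r\ge r_c$, the lowest energy $E_\text{th}+V(r)$ of $H$ is a discrete level, and $V(r)<0$.} To prove this, note that the expectation value of $H$ in $\psi_0$ is exactly $E_\text{th}$. However, $\psi_0$ is not an eigenstate, because $U\psi_0\neq0$. The lowest energy is therefore strictly below $E_\text{th}$, and hence below $E_\text{s}$.

By the HVZ theorem, the continuum begins at the lowest energy that can be reached by sending some constituents to infinity \cite{RS}. The only such energy that could be below $E_\text{s}$ is that of a bound ion made of the sources and one lighter constituent. The ion has a net color charge, so it attracts the other constituent through a potential $-\gamma/\rho$ at large distance $\rho$. This binds the other constituent, as in Zhislin's theorem for atoms \cite{RS}. The lowest energy is thus below that of any ion, and it is discrete.

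For $r<r_c$, we follow the potential into the continuum by expanding in $g$ at fixed $\gamma$. The lower-right block of $H$ reduces to $H_B=T-\gamma v_B$. The second-order energy shift is $g^2W(r)$, where
\begin{equation}
W(r)=-\gamma^2\langle U\psi_0|G|U\psi_0\rangle
\label{W}
\end{equation}
and $G=(H_B-E_\text{th}-i0)^{-1}$. It is real and negative for $r\ge r_c$, where $G$ is positive. For $r<r_c$, its imaginary part describes the rearrangement decay. We can use $(H_B-E_\text{th})\psi_0=\gamma(v_A-v_B)\psi_0$ to rewrite it as
\begin{equation}
W(r)=\gamma\langle v_A+v_B-2v_C\rangle-\gamma^2\langle f|G|f\rangle,
\label{W2}
\end{equation}
where $f=(v_C-v_A)\psi_0$ and the average is in $\psi_0$.

The center of mass $\bm\rho$ of $q_1\bar q_2$ moves freely under $H_B$. The kernel of $G$ is therefore
\begin{equation}
G(\bm\rho,\bm\rho')=\frac{m_1+m_2}{2\pi}\,\frac{e^{ik|\bm\rho-\bm\rho'|}}{|\bm\rho-\bm\rho'|},
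\end{equation}
where $k$ is a function of $r$ and of the internal Hamiltonian of the pair, with $\operatorname{Im}k\ge0$. The exponential is strongly continuous in $r$, and its norm is at most 1. The function $f$ decays exponentially, is continuous in $r$ in the $L^2$ norm, and vanishes as $r\to0$. It follows that $W(r)$ is continuous for all $r>0$ and that the last term in Eq.~\eqref{W2} vanishes as $r\to0$. In that limit,
\begin{equation}
g^2W(r)=\frac{e^2}{r}-e^2\Bigl\langle \frac1{|\bm x|}+\frac1{|\bm y|}-\frac1{|\bm x-\bm y|}\Bigr\rangle+o(1).
\end{equation}
This is the repulsive Coulomb potential plus $E_\text{adj}-E_\text{th}$ at order $g^2$. Thus at order $1/N^2$, a single continuous potential connects the adjoint meson to the meson pair. Its real part crosses the threshold at some $r<r_c$.

Excited potentials are also attractive at large $r$. There $U$ is a dipole-dipole interaction that turns any pair of mesons into two color-adjoint pairs. Their energies are positive, while every meson-pair threshold is negative. The second-order shift, which is of order $1/r^6$, is therefore a negative-definite matrix at every threshold. This differs from the expectation in Ref.~\cite{BB} that most potentials approach their thresholds from above.

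\textbf{Solvable Potential.}
We now set $N=3$ and take $\mu=m_2/m_1\ll1$. The meson $\bar Qq_1$ is then much smaller than the meson $Q\bar q_2$, and $r_c\approx2a_1$. Our main result is that, \emph{as $\mu\to0$,
\begin{equation}
V(r)=-V_0\,e^{-2r/a_2}-\frac{C_4}{r^4}+o\Bigl(V_0+\frac{C_4}{r^4}\Bigr)
\label{main}
\end{equation}
uniformly for $r\ge\sqrt{a_1a_2}$, with}
\begin{equation}
V_0=I_{1/2}\,\mu^{5/2}\,\gamma^2m_2,\qquad C_4=\tfrac14I_1\,\gamma a_1^3.
\end{equation}
The constants are matrix elements in the hydrogen ground state $\psi$ with unit radius:
\begin{equation}
I_s=\langle y_z\psi|X^{-s}|y_z\psi\rangle,\qquad X=p^2+\frac1{4|\bm y|}+1.
\end{equation}
Their values are $I_1=234/425$ and $0.705<I_{1/2}<0.743$.

The $1/r^4$ term is the polarization of the small meson by the field of $Q$. It involves the known chromopolarizability \cite{Pes79,Vol79,Leu81}. The exponential term is proportional to the density of $\bar q_2$ at the small meson. It is analogous to Fermi's contact interaction \cite{Fer34} and to the nuclear-polarization shift in muonic atoms \cite{Fri13}. The binding resembles that proposed for hadrocharmonium \cite{Dub08}.

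We prove Eq.~\eqref{main} in four steps. We use units with $\gamma=m_2=1$, so $a_1=\mu$, $a_2=1$, and $r\ge\sqrt\mu$. The symbols $c$ and $C$ denote positive constants independent of $\mu$ and $r$.

\emph{1) Localizing the small meson.}
Define $\tilde H$ by replacing $1/|\bm r+\bm y|$ in $H$ by $1/r$ wherever $|\bm y|>r/2$. On states supported in $|\bm y|>r/8$, both $H$ and $\tilde H$ are bounded below by $-1/(8\mu)-C/\sqrt\mu$. The first term comes from the $Qq_1$ attraction, whose strength is at most $\frac12$. The terms $1/r$ and $1/|\bm y|$ are $O(1/\sqrt\mu)$, and those involving $\bm x$ are controlled by $p_x^2$.

Since $E_\text{th}\approx-1/(2\mu)$, this region is classically forbidden by an energy of order $1/\mu$. By Agmon's estimate \cite{Agm}, eigenfunctions with energy at most $E_\text{th}$ are $O(e^{-cr/\mu})$ for $|\bm y|>r/4$. We can cut off the ground state of either Hamiltonian smoothly in $r/4<|\bm y|<r/2$ and use it as a trial state for the other. Their lowest energies therefore differ by $O(e^{-c/\sqrt\mu})$. From now on we use $\tilde H$, with the same replacement in $U$ and $v_C$.

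\emph{2) Bounding the interaction.}
We write $\tilde H-E_\text{th}=K+Y$. The operator $K$ is diagonal in color, with blocks
\begin{equation}
K_{\bm1}=T-v_A-E_\text{th},\qquad K_{\bm8}=\tfrac12p_x^2+D,
\end{equation}
where $D=\frac12\mu p_y^2+1/(8|\bm y|)+1/(2\mu)$. The operator $Y$ has off-diagonal blocks $gU$ and the lower-right block
\begin{equation}
R=\tfrac12+\tfrac18\bigl(1/|\bm x|-7v_B-2v_C\bigr).
\end{equation}
The hydrogen ground-state energy implies that for any point $\bm b$,
\begin{equation}
\frac1{|\bm x-\bm b|}\le\frac{\sqrt\mu}{2}\,p_x^2+\frac1{2\sqrt\mu}\le\sqrt\mu\,K_{\bm8}.
\end{equation}
The other terms in $R$ are $O(1/\sqrt\mu)$, so $\pm R\le C\sqrt\mu\,K_{\bm8}$.

Next we split $U=U_Q+U_q$, with $\bm s=\bm r-\bm x$:
\begin{equation}
U_Q=\frac1{|\bm r+\bm y|}-\frac1r,\qquad U_q=\frac1{|\bm s|}-\frac1{|\bm s+\bm y|}.
\end{equation}
Let $f_{\bm1}$ be a state in the $\bm1$ channel that is orthogonal to $\psi_0$. Its expectation value $\langle K_{\bm1}\rangle$ is at least $\frac38\|f_{\bm1}\|^2$. Hardy's inequality and $p_x^2\le4K_{\bm1}+2$ give $\|U_qf_{\bm1}\|^2\le C\langle K_{\bm1}\rangle$.

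The same bound holds for $U_Q$. For the part of $f_{\bm1}$ proportional to $\psi_1(\bm y)$, we use $|U_Q|\le2|\bm y|/r^2$ and $\mu/r^2\le1$. The rest has squared norm at most $\frac83\mu\langle K_{\bm1}\rangle$, and we use $|U_Q|\le1/r\le1/\sqrt\mu$.

Any state in the $\bm8$ channel satisfies $\|f_{\bm8}\|^2\le2\mu\langle K_{\bm8}\rangle$. Combining these bounds, we find that on the subspace orthogonal to $\psi_0$,
\begin{equation}
\pm Y\le\delta K,\qquad\delta=C\sqrt\mu.
\label{form}
\end{equation}
In particular, the lowest level of $\tilde H$ is isolated by a gap of order 1.

\emph{3) Reducing to second order.}
Let $\mathcal I=\|K_{\bm8}^{-1/2}U\psi_0\|^2$. A normalized state has the form $b\psi_0+f$, with $f$ orthogonal to $\psi_0$ and $|b|\le1$. By Eq.~\eqref{form}, its energy relative to $E_\text{th}$ is at least
\begin{equation}
2g\operatorname{Re}\bigl[b^*\langle U\psi_0|f_{\bm8}\rangle\bigr]+(1-\delta)\langle f|K|f\rangle\ge-\frac{g^2\mathcal I}{1-\delta}.
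\end{equation}
Conversely, consider the trial state $\psi_0+\phi$, with $\phi=-gK_{\bm8}^{-1}U\psi_0$ in the $\bm8$ channel. Its energy is at most $-(1-\delta)g^2\mathcal I/(1+\|\phi\|^2)$, and $\|\phi\|^2=O(\mu)$. Thus $V=-\frac18\mathcal I\,[1+O(\sqrt\mu)]$ up to the exponentially small error from step 1.

\emph{4) Evaluating the matrix element.}
We have $\mathcal I=\|F_Q+F_q\|^2$, where $F_{Q,q}=K_{\bm8}^{-1/2}U_{Q,q}\psi_0$. Rescaling $\bm y$ by $\mu$ turns $D$ into $X/(2\mu)$.

In $F_Q$, replacing $U_Q$ by $-\bm y\cdot\hat{\bm r}/r^2$ gives a relative error $O(\mu/r)$. Replacing $K_{\bm8}$ by $D$ gives a relative error $O(\mu)$. Therefore
\begin{equation}
\|F_Q\|^2=\frac{2I_1\mu^3}{r^4}\bigl[1+O(\sqrt\mu)\bigr].
\label{FQ}
\end{equation}

In $F_q$, we replace $\psi_2(\bm x)$ by the constant $\psi_2(\bm r)=e^{-r}/\sqrt\pi$. Their difference is at most $\min(|\bm s|,1)$, and $|U_q|\le|\bm y|/(|\bm s||\bm s+\bm y|)$. This changes $U_q\psi_0$ by $O(\mu)$ in norm, so it changes $F_q$ by $O(\mu^{3/2})$. We then Fourier transform in $\bm x$, with momentum $\bm\kappa/\sqrt\mu$. The squared norm of the main part of $F_q$ is
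\begin{equation}
\frac{4\mu^{5/2}e^{-2r}}{\pi^2}\int\frac{d^3\kappa}{\kappa^4}\,\langle\chi_{\bm\kappa}|(\kappa^2+X)^{-1}|\chi_{\bm\kappa}\rangle,
\label{kint}
\end{equation}
where $\chi_{\bm\kappa}=(e^{i\sqrt\mu\,\bm\kappa\cdot\bm y}-1)\psi/\sqrt\mu$. The matrix element is bounded by $\kappa^2/(\kappa^2+1)$, so we can take the limit $\chi_{\bm\kappa}\to i\bm\kappa\cdot\bm y\,\psi$ inside the integral. Using $\int_0^\infty d\kappa\,(\kappa^2+X)^{-1}=\frac\pi2X^{-1/2}$, we obtain
\begin{equation}
\|F_q\|^2=8I_{1/2}\,\mu^{5/2}\bigl[e^{-2r}+o(1)\bigr].
\label{Fq}
\end{equation}

The cross term is negligible because the two vectors involve different momenta. Only a fraction $O(\mu^{1/2})$ of $\|F_Q\|^2$ comes from $|\bm p_x|>\mu^{-1/4}$. Only a fraction $O(\mu^{1/4})$ of Eq.~\eqref{kint} comes from $|\bm p_x|<\mu^{-1/4}$. Hence $\langle F_Q|F_q\rangle=o(\mu^{5/4}\|F_Q\|)$. Adding Eqs.~\eqref{FQ} and \eqref{Fq} completes the proof of Eq.~\eqref{main}.

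To evaluate the constants, we verify by differentiation that
\begin{equation}
X^{-1}y_z\psi=\bigl(\tfrac{64}{425}+\tfrac4{25}|\bm y|\bigr)\,y_z\psi.
\end{equation}
The averages of $y_z^2$, $|\bm y|y_z^2$, and $|\bm y|^2y_z^2$ are $1$, $\frac52$, and $\frac{15}2$. They give $I_0=1$, $I_1=234/425$, and $I_2=0.3351$. H\"older's inequality then gives $I_1^{3/2}I_2^{-1/2}\le I_{1/2}\le I_1^{1/2}$, which is the range quoted above.

\textbf{Schr\"odinger Equation.}
We now let $Q$ and $\bar Q$ move, and we calculate at leading order in $\mu$ with
\begin{equation}
z^2=MV_0a_2^2=I_{1/2}\,\frac{M}{m_1}\,\mu^{3/2}
\end{equation}
held fixed. In the same units as before, the $S$-wave radial equation for a state with binding energy $\nu^2/M$ is
\begin{equation}
-u''-\Bigl(z^2e^{-2r}+\frac{\beta^2}{r^4}\Bigr)u=-\nu^2u.
\label{radial}
\end{equation}
The new length scale is $\beta=(MC_4)^{1/2}\approx0.44\,z\,\mu^{1/4}$. It satisfies $\sqrt\mu\ll\beta\ll1$, so Eq.~\eqref{main} applies well inside $r\sim\beta$.

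The B-O approximation is controlled for $r\gtrsim\beta$. The heavy-quark kinetic energy there is at most $O(\mu^2)$, while the gap in step 2 is of order 1. Recoil changes the reduced masses by a fraction $m_1/M=O(\mu^{3/2})$. The static state depends on $\bm r$ only through $\phi$. Its gradient is $O(\sqrt\mu)$, because $\nabla_rU_q=-\nabla_xU_q$ and $\|K_{\bm8}^{-1}\nabla_x\|\le2\sqrt\mu$. The contribution from $U_Q$ is smaller. The diagonal nonadiabatic correction $\|\nabla_r\phi\|^2/M$ is therefore $O(\mu V_0)$.

The rearrangement decay is confined to $r\lesssim r_c$, where the continuum is accessible. For $r\sim\beta$, only the $1/r^4$ term in Eq.~\eqref{radial} matters, and the general solution is \cite{Vog54}
\begin{equation}
u=r\bigl(e^{i\beta/r}+\xi\,e^{-i\beta/r}\bigr).
\end{equation}
The first term is the ingoing wave. All the physics at shorter distances enters through the reflection amplitude $\xi$, which satisfies $|\xi|\le1$. For $r\gg\beta$, this solution is proportional to $r-a$, where
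\begin{equation}
a=-i\beta\,\frac{1-\xi}{1+\xi}.
\end{equation}
We do not need the value of $\xi$. We need only $|a|\ll1$, which holds automatically if the inner region absorbs any fixed fraction of the incident flux. It fails only for the accident $|1+\xi|\lesssim\beta$, in which the inner region is almost lossless and has its own resonance at the threshold. We exclude that case.

For $r\gg\beta$, the decaying solution is the Bessel function $u=J_\nu(ze^{-r})$. Matching requires it to vanish at $r=a$. At leading order, the tetraquark energies are therefore
\begin{equation}
E=E_\text{th}-\frac{\nu^2}{z^2}\,V_0,\qquad J_\nu(z)=0,\quad\nu>0.
\label{levels}
\end{equation}
There is one level for each zero of $J_0$ below $z$. The first zero is at $2.405$, so the first tetraquark appears at
\begin{equation}
M_\text{crit}=(8.0\pm0.2)\;m_1\,(m_1/m_2)^{3/2},
\end{equation}
where the range comes from the bounds on $I_{1/2}$. Each level is a degenerate multiplet consisting of two $0^+$ states, three $1^+$ states, and one $2^+$ state. Its flavor is that of $q_1\bar q_2$, so it is manifestly exotic.

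Every binding energy is less than $V_0$. This is smaller than the lowest meson excitation energy $\frac38\gamma^2m_2$ by a factor of about $2\mu^{5/2}$. The proximity to the threshold requires no tuning of $z$.

Moving the zero of $u$ from $0$ to $a$ shifts the energy by $a\,u'(0)^2/(M\int u^2dr)$. The imaginary part gives the width:
\begin{equation}
\Gamma=\frac{2\beta}{M}\,\frac{1-|\xi|^2}{|1+\xi|^2}\,\frac{u'(0)^2}{\int_0^\infty u^2\,dr}.
\end{equation}
Its ratio to the binding energy scales as $\mu^{1/4}$. The state is narrow even if the inner region is perfectly absorbing. The $1/r^4$ potential reflects most of a slow wave before it gets there, so no centrifugal barrier is needed.

As an example, take $z=\pi$. There is one level, with $\nu=\frac12$ and $u\propto e^{r/2}\sin(\pi e^{-r})$. Its binding energy is $V_0/(4\pi^2)$. If $\xi=0$, the ratio of the width to the binding energy is $8\pi\beta/\mathrm{Si}(2\pi)\approx24\,\mu^{1/4}$.

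\textbf{Spin Splittings.}
Equation~\eqref{H} does not depend on the spins. For $m_1=m_2=m$, the potentials associated with the $0^{-+}$ and $1^{--}$ adjoint mesons therefore coincide at every $r$. This is Voloshin's light-quark spin symmetry \cite{Vol16}, which was attributed to a fine tuning in Ref.~\cite{BB}. Here it is automatic up to energies of order $\alpha_\text{s}^4m$.

At that order, the ground-state adjoint mesons are split by two contact interactions. The spin-spin interaction has the color factor $+\frac16$, so its sign is opposite to that in an ordinary meson. Annihilation into one gluon acts only on the isospin-0 $1^{--}$ state. It is the positronium interaction $2\pi\alpha\,\delta^3/m^2$ multiplied by $\frac12$ for color and by 2 for flavor. With isospin as a superscript, the results for $N=3$ are
\begin{subequations}
\begin{align}
E^{(0,1)}_{0^{-+}}-E^{(1)}_{1^{--}}&=\frac{4\pi\alpha_\text{s}}{9m^2}\,\langle\delta^3(\bm x-\bm y)\rangle,\\
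E^{(0)}_{1^{--}}-E^{(1)}_{1^{--}}&=\frac{2\pi\alpha_\text{s}}{m^2}\,\langle\delta^3(\bm x-\bm y)\rangle.
\end{align}
\end{subequations}
The isospin-0 $1^{--}$ adjoint meson is thus the highest of the four. In Ref.~\cite{BB}, it was inferred to be the lowest. If that inference is right, the ordering must reverse as the quark mass decreases.

\textbf{Discussion.}
Weakly coupled QCD realizes the mechanism of Ref.~\cite{BB} with no adjustable parameters. The lowest adjoint hadrons lie below their thresholds, and the lowest tetraquark potential is below its threshold for all $r\ge r_c$. For $m_1\gg m_2$, the potential is shallow compared to the meson excitation energies and wide compared to the region where rearrangement occurs. The first property puts the tetraquarks near the threshold, and the second makes them narrow. Their number is limited by the depth of the potential and not by whether it crosses the threshold.

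The bounds on the adjoint hadrons, the inequality $V(r)<0$, and Eq.~\eqref{main} are proved for the leading-order Hamiltonian. The tetraquark energies and widths are leading terms in a B-O expansion with matched asymptotics. The connection through $r<r_c$ has been established only at order $1/N^2$. We have not established narrow states for $m_1=m_2$.

The mass ratios required for narrow states are far more extreme than those in nature, as the coefficient 24 in our example shows. Our results therefore do not predict the mass of any observed exotic hadron. They provide a limit of three-color QCD in which such hadrons can be calculated. The adjoint-hadron energies and the sign of $V(r)$ require no hierarchy between $m_1$ and $m_2$. They could be tested using lattice QCD with heavy valence quarks and then followed toward the physical quark masses.

\end{document}
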